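\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Cut}{Cut}

\title{Invariant Carnot--Carath\'eodory metrics on circle bundles over Hermitian symmetric spaces: the cut locus in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boscain and Rossi computed the cut loci of the $\kk\oplus\pp$ sub-Riemannian structures on $SU(2)$, $SO(3)$, $SL(2)$ and lens spaces. These are the three-dimensional members of a family of contact structures, carried by circle bundles over irreducible Hermitian symmetric spaces and by their cyclic quotients. We compute the cut locus and the distance for the whole family, in every dimension and rank. Over a compact base, which is the difficult case, we also treat the invariant Riemannian metrics with long fibers.

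If the base is compact and has rank at least three, the cut locus contains a hypersurface that is not produced by a symmetry of the bundle. Two non-congruent minimizers meet at its points, and its position is given by an equal-area rule.
\end{abstract}

\section{Introduction}

The subject of this paper is the cut locus, that is, the set of points joined to a given point by at least two minimizers, for the contact structures defined by a Cartan decomposition.

Let $M=G/K$ be a compact irreducible Hermitian symmetric space of rank $r$, with $G$ simply connected, and let $\kk\oplus\pp$ be the Cartan decomposition. The commutator subgroup $K_s$ of $K$ has codimension one, so $Q=G/K_s$ is a circle bundle over $M$. The subspace $\pp$ and the Killing form define a contact sub-Riemannian structure on $Q$. It is the limit case $\eps=0$ of a family of invariant Riemannian metrics, whose fibers have length $2\pi/\sqrt\eps$. These spaces are the Sasakian and sub-Riemannian analogues of symmetric spaces \cite{Tak,BFG}. For $M=S^2$ one gets the $\kk\oplus\pp$ structure on $SU(2)$.

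Boscain and Rossi \cite{BR} proved that the cut locus of $SU(2)$ is a fiber with the initial point removed. They also showed that for $SO(3)$, lens spaces and $SL(2)$ one has to add a two-dimensional piece, due to a discrete symmetry. These examples were studied further in \cite{BZ,GV}, and their Riemannian versions in \cite{Sak,PS,Pod}. For the spheres $S^{2n+1}$, which form the case $r=1$, the answer is the same as for $SU(2)$ \cite{AM,LL}. In all these problems optimality is lost because of a symmetry; see \cite{Sac} for a survey of the method based on this fact. In higher rank, the geodesics have been studied as magnetic trajectories \cite{Bim} and the associated diffusions as stochastic areas \cite{BDW}. To our knowledge, the sub-Riemannian cut locus has not been determined over any compact base of rank at least three. We shall see that symmetries do not suffice there.

Up to the action of $K$, a point of $Q$ is described by its radial coordinates
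$$s=(s_1,\dots,s_r),\qquad \tfrac\pi2\ge s_1\ge\dots\ge s_r\ge0,$$
and, if $s_1<\pi/2$, by a phase $\theta\in(-\pi,\pi]$. We put $s_j=0$ for $j>r$. The origin $o$ is the point $s=0$, $\theta=0$. For example, if $M$ is the Grassmannian of $r$-planes in $\C^n$, $n\ge2r$, then $Q$ is the set of unit decomposable vectors $y\in\Lambda^r\C^n$. The $s_j$ are the principal angles, $\theta=\arg\langle y,o\rangle$, and $\eps=1$ gives the metric induced by $\Lambda^r\C^n$.

The answer is expressed through the functions
\begin{equation}\label{e-Rc}
R(\tau,\ph)=\arccos(\cos\tau\cos\ph),\qquad c(\tau,\ph)=\frac{R}{\sin R}\cos\tau\sin\ph .
\end{equation}
Fix $s$ with $0<s_1<\pi/2$. The function $c(s_1,\cdot)$ is strictly concave on $[0,\pi]$, and we call $\ph_0$ its maximum point. Given $\ph\in[0,\pi]$, put $\ph_1=\ph$ and $c=c(s_1,\ph)$. For $j\ge2$, let $\ph_j$ be the smallest nonnegative solution of $c(s_j,\ph_j)=c$. Define
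\begin{equation}\label{e-ThE}
\Theta_s(\ph)=\eps c+\sum_{j=1}^r(\ph_j-c),\qquad
E_s(\ph)=\eps c^2+\sum_{j=1}^r\bigl(R(s_j,\ph_j)^2-c^2\bigr).
\end{equation}
Then $\Theta_s(0)=0$ and $\Theta_s(\pi)=\pi$. Let $\Omega$ be the set of those $s$ for which $\Theta_s$ is not monotone. We define a critical phase $\theta_*(s)$ as follows.
\begin{itemize}
\item For $s\in\Omega$, it is the value $\theta\in(0,\pi)$ for which the smallest and the largest solutions of $\Theta_s(\ph)=\theta$ are distinct and give the same value of $E_s$. We shall prove that there is at most one such value. If there is none, $\theta_*(s)=\pi$.
\item For $s\notin\Omega$ with $0<s_1=s_2<\pi/2$, we put $\theta_*(s)=\Theta_s(\ph_0)$. Finally, $\theta_*(0)=\eps\pi$.
\end{itemize}

Our main result is the following. The sub-Riemannian case is $\eps=0$.

\begin{theorem}\label{t-main}
Let $M$ be any compact irreducible Hermitian symmetric space and let $0\le\eps\le1$. The cut locus of $Q$ from $o$ is $\Cut_o=\Cut^{loc}\cup\Cut^{eq}$, where
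\begin{align*}
\Cut^{loc}&=\{s_1=s_2<\pi/2,\ |\theta|>\theta_*(s)\}\cup\{s_1=s_2=\pi/2\},\\
\Cut^{eq}&=\{s\in\Omega,\ |\theta|=\theta_*(s)\}.
\end{align*}
For $\eps=1$ the point $s=0$, $\theta=\pi$ must be added to $\Cut^{loc}$. Moreover:
\begin{itemize}
\item if $r\le2$, then $\Cut^{eq}$ is empty;
\item if $r\ge3$, then $\Cut^{eq}$ contains a nonempty analytic hypersurface whose points are reached by exactly two minimizers. Their projections to $M$ are not congruent, even after reversing time;
\item if $r\ge3$ and $\eps=0$, then points reached by two minimizers with non-congruent projections accumulate at $o$.
\end{itemize}
\end{theorem}

The proof finds all minimizers, and hence the distance.

\begin{theorem}\label{t-dist}
Let $0\le\eps\le1$ and let $y\in Q$ have coordinates $(s,\theta)$.
\begin{itemize}
\item If $0<s_1<\pi/2$, then $d(o,y)^2=E_s(\ph)$, where $\Theta_s(\ph)=|\theta|$. For $s\notin\Omega$ this equation has one solution. For $s\in\Omega$ one takes the smallest solution if $|\theta|\le\theta_*(s)$, and the largest otherwise.
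\item If $s_1=\pi/2$, then $d(o,y)^2=\sum s_j^2$.
\item If $s=0$, then $d(o,y)^2$ equals $\theta^2/\eps$ for $0<|\theta|\le\eps\pi$, and $\pi^2-(\pi-|\theta|)^2/(1-\eps)$ for $|\theta|>\eps\pi$.
\end{itemize}
The diameter of $Q$ is $\pi\max\{1,\sqrt r/2\}$.
\end{theorem}

We then pass to the cyclic quotients of $Q$ that generalize $SO(3)$ and the lens spaces (Theorem \ref{t-lens}). Over a noncompact base, as for $SL(2)$, the problem is convex and elementary. We include it only for completeness (Proposition \ref{p-nc}). In dimension three, and for $\eps=0$, these statements give back the cut loci of \cite{BR}. We do not treat the metrics with $\eps>1$, nor the $\kk\oplus\pp$ structure on the group $G$ itself when $\dim G>3$.

The paper is organized as follows. Section \ref{s-basic} contains the definitions. In Section \ref{s-geod} we describe the geodesics and reduce the problem to the optimal splitting of the phase $\theta$ among $r$ copies of $SU(2)$. This problem is not convex. The key step is in Section \ref{s-shape}, where we prove that $\Theta_s$ has at most one interval of decrease, whatever $r$ and $s$ are. Cut loci and distances are computed in Section \ref{s-cut}.

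\section{Basic Definitions}\label{s-basic}

\subsection{Hermitian symmetric spaces}
We use the following basis of $su(2)$:
$$X=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad H=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.$$
We need four classical facts, which come from the theory of strongly orthogonal roots and from the polar decomposition; see \cite[Ch.~VII, VIII]{Hel} and \cite{Wolf}.
\begin{itemize}
\item[(H1)] The Lie algebra of $G$ contains $r$ commuting copies $\spn\{X_j,Y_j,H_j\}$ of $su(2)$, with $X_j,Y_j\in\pp$ and $H_j\in\kk$. Each element of $\pp$ is $\Ad K$-conjugate to some $\sum a_jX_j$ with $a_j\ge0$, and $\Ad K$ realizes all permutations of the $a_j$.
\item[(H2)] The center of $\kk$ is spanned by an element $Z$ such that $Z-\sum H_j$ commutes with these copies and $J=\frac12\ad Z$ is a complex structure on $\pp$. For real $\sigma_j$, the operator $-J\ad(\sum\sigma_jH_j)$ on $\pp$ is symmetric. It equals $2\sigma_j$ on $\spn\{X_j,Y_j\}$. On the orthogonal complement of these planes its eigenvalues have the form $\sigma_j+\sigma_l$ with $j\ne l$, or $\sigma_j$.
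\item[(H3)] $K_s$ is the kernel of a character $\chi:K\to\R/2\pi\Z$ with $\chi(e^{tH_j})=t$ for all $j$.
\item[(H4)] Each point of $M$ is $ke^SK$, with $k\in K$ and a unique $S=\sum s_jX_j$ such that $\pi/2\ge s_1\ge\dots\ge s_r\ge0$.
\end{itemize}

\begin{lemma}\label{l-stab}
Let $k\in K$ fix the point $e^SK$. Then $\Ad k$ fixes $\sum_{j:\,s_j=\tau}X_j$ and $\sum_{j:\,s_j=\tau}Y_j$ for each $\tau\in(0,\pi/2)$. If $s_1=\pi/2>s_2$, then $\Ad k$ acts on $\spn\{X_1,Y_1\}$ as a rotation.
\end{lemma}
\begin{proof}
The map $\Ad k$ fixes $\Ad(e^S)Z=Z-2\sum\sin^2s_j\,H_j-\sum\sin2s_j\,Y_j$, and hence fixes each of the two sums. It therefore commutes with $-J\ad(\sum\sin^2s_j\,H_j)$, and fixes the component of $\sum\sin2s_j\,Y_j$ in each eigenspace of this operator. Since $\Ad k$ commutes with $J$ and $Y_j=JX_j$, the first claim follows. In the second case, $\spn\{X_1,Y_1\}$ is the eigenspace of the eigenvalue $2$, by (H2).
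\end{proof}

\subsection{$\kk\oplus\pp$ structures on circle bundles}
We normalize the Killing form so that $X_j,Y_j,H_j$ are orthonormal. Then $d\chi=\langle Z,\cdot\rangle$. On $SU(2)$, our distance is one half of the distance of \cite{BR}.

\begin{definition}
Let $Q=G/K_s$ and $o=K_s$. For $\eps>0$, we give $Q$ the $G$-invariant metric in which the class of $P+P'$, with $P\in\pp$ and $P'\in\kk$, has squared norm $|P|^2+d\chi(P')^2/\eps$. For $\eps=0$, we give $Q$ the $G$-invariant sub-Riemannian structure defined by $\pp$. The \emph{cut locus} $\Cut_o$ is the set of points joined to $o$ by at least two minimizers.
\end{definition}

Minimizers are parametrized on $[0,1]$ with constant speed, so their energy is the squared distance. They exist because $Q$ is homogeneous.

The circle $K/K_s$ acts isometrically on $Q$ from the right, and we write this action as $y\mapsto y\cdot e^{i\theta}$. The group $K$ acts isometrically by conjugation, $gK_s\mapsto kgk^{-1}K_s$. This action fixes $o$ and commutes with the previous one. By (H4), each $K$-orbit contains a point
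$$y(s,\theta)=e^So\cdot e^{i\theta}.$$
If $s_1<\pi/2$, an element of $K$ that fixes $e^SK$ also fixes $S$, by Lemma \ref{l-stab}. Thus the orbit determines $\theta$ modulo $2\pi$. If $s_j=\pi/2$, then
\begin{equation}\label{e-anti}
e^{tH_j}e^Se^{-tH_j}=e^Se^{-2tH_j}.
\end{equation}
So for $s_1=\pi/2$ all the points $y(s,\theta)$ lie in one orbit. This defines the coordinates used in the Introduction.

\section{The geodesics}\label{s-geod}

\subsection{Expression of geodesics}
The normal extremals of the $\kk\oplus\pp$ structure on $G$ are $e^{t(P+P')}e^{-tP'}$, with $P\in\pp$ and $P'\in\kk$. This formula is due to Agrachev, Brockett, Kupka and Jurdjevic; see \cite[Section 2.3]{BR}. For $\eps=0$, the normal extremals of $Q$ are the projections of those with $P'$ orthogonal to the Lie algebra of $K_s$, that is, $P'=cZ$. The distribution is contact, so all minimizers are normal.

The number $c$ is the momentum of the circle action. Passing to $\eps>0$ adds the commuting term $\eps c^2/2$ to the Hamiltonian. Hence, for every $\eps\ge0$, the geodesics from $o$ are
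\begin{equation}\label{e-geod}
\gamma(t)=e^{t(P+cZ)}e^{-tcZ}o\cdot e^{i\eps ct},\qquad P\in\pp,\ c\in\R,
\end{equation}
and their energy is $|P|^2+\eps c^2$.

\begin{remark}\label{r-c}
The horizontal control of \eqref{e-geod} is $e^{2ctJ}P$. Its projection $m(t)$ to $M$ therefore satisfies $|\nabla_t\dot m|=2|c|\,|\dot m|$. Nonconstant projections with different values of $|c|$ are not congruent, even after reversing time.
\end{remark}

If $P=\sum P_j$ with $P_j\in\spn\{X_j,Y_j\}$, then (H2) gives
\begin{equation}\label{e-prod}
e^{t(P+cZ)}e^{-tcZ}=\prod_je^{t(P_j+cH_j)}e^{-tcH_j}.
\end{equation}
This is a product of sub-Riemannian geodesics of $SU(2)$ with a common value of $c$. By (H1), every geodesic is $K$-conjugate to one of this form. This is the known fact that magnetic trajectories lie in polyspheres; compare \cite{Bim}.

\subsection{The $\kk\oplus\pp$ problem on $SU(2)$}\label{ss-su2}
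Let $f(\tau,\theta)$ be the squared sub-Riemannian distance in $SU(2)$ from the identity to $e^{\tau X}e^{\theta H}$. It is even and $2\pi$-periodic in $\theta$. Every element whose upper left entry is $e^{i\theta}\cos\tau$ is conjugate to this one by some $e^{tH}$.

The geodesic with speed $a>0$ and momentum $c$ ends at a matrix whose upper left entry is
$$e^{-ic}\Bigl(\cos R+i\frac cR\sin R\Bigr),\qquad R=\sqrt{a^2+c^2}.$$
By \cite[Section 5.1]{BR}, it is minimizing if and only if $R\le\pi$, and the minimizer is unique when $\tau>0$. For $\tau=0$ and $0<\theta\le\pi$ there is a circle of minimizers, with
\begin{equation}\label{e-f0}
R=\pi,\qquad c=\pi-\theta,\qquad f(0,\theta)=\theta(2\pi-\theta).
\end{equation}

Let $0<\tau<\pi/2$ and write $\cos R+i\frac cR\sin R=e^{i\ph}\cos\tau$. The minimizers with $c\ge0$ are parametrized by $\ph\in[0,\pi]$ through \eqref{e-Rc}, and they have $\theta=\ph-c$ and $f=R^2-c^2$. Put
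$$\sigma=\sin^2\tau,\qquad \xi=R^2,\qquad z=c^2,\qquad N(\xi)=\frac{\xi}{\sin^2\sqrt\xi}=\prod_{k\ge1}\Bigl(1-\frac{\xi}{k^2\pi^2}\Bigr)^{-2},$$
and $L=N'/N=\sum_k2/(k^2\pi^2-\xi)$. The identity $\sin\tau=\frac aR\sin R$ becomes
\begin{equation}\label{e-root}
\xi-\sigma N(\xi)=z.
\end{equation}
From \eqref{e-Rc} we get $d\xi/d\ph=2c$. Differentiating \eqref{e-root} then gives
\begin{equation}\label{e-diff}
\frac{dc}{d\ph}=1-u,\qquad\frac{d\theta}{d\ph}=u,\qquad\frac{\partial f}{\partial\theta}=2c,\qquad\text{where }u=\sigma N'(\xi)=(\xi-z)L(\xi).
\end{equation}
The function $u$ is positive and strictly increasing in $\ph$. Thus $\theta$ increases from $0$ to $\pi$, and $c$ is strictly concave and vanishes at both ends. Also $f(\tau,\cdot)$ is strictly increasing on $[0,\pi]$, and it is strictly concave where $u>1$.

At fixed $\theta$, the expression $f=R(\tau,\ph)^2-(\ph-\theta)^2$ is stationary in $\ph$. Hence $\partial f/\partial\tau=2\tan\tau\,R\cot R$, which is strictly decreasing in $\theta$. Since $f$ is continuous, we obtain:
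\begin{equation}\label{e-sub}
\text{for }0\le\tau<\tau'<\pi/2,\quad f(\tau',\cdot)-f(\tau,\cdot)\text{ is strictly decreasing on }[0,\pi].
\end{equation}

\subsection{Splittings of the phase}
A \emph{splitting} of $\theta$ consists of $\theta_0\in\R$ and $\theta_1,\dots,\theta_r\in\R/2\pi\Z$ whose sum is $\theta$ modulo $2\pi$. Its \emph{cost} is
$$\theta_0^2/\eps+\sum_{j=1}^rf(s_j,\theta_j).$$
For $\eps=0$ we require $\theta_0=0$ and omit the first term.

Choose minimizers $\gamma_j$ from the identity to $e^{s_jX_j}e^{\theta_jH_j}$ in the $r$ copies of $SU(2)$. We call $\gamma_1(t)\cdots\gamma_r(t)o\cdot e^{i\theta_0t}$ a \emph{curve of the splitting}. It ends at $y(s,\theta)$, and its energy is the cost. The curve determines $\theta_0$ and the control in each factor, so it determines the splitting.

\begin{proposition}\label{p-red}
Let $s_1<\pi/2$ and $y=y(s,\theta)$.
\begin{enumerate}
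\item $d(o,y)^2$ is the least cost of a splitting of $\theta$. The minimizers to $y$ are the images of the curves of optimal splittings under the stabilizer of $y$ in $K$.
\item In a curve of an optimal splitting, the $\gamma_j$ are geodesics with a common momentum $c$, and $\theta_0=\eps c$.
\item Suppose that an optimal splitting has $\theta_j=\theta_l$ whenever $s_j=s_l$, and $\theta_j=0$ whenever $s_j=0$. Then it gives exactly one minimizer.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly $d(o,y)^2$ is at most the least cost. Conversely, a minimizer to $y$ is $K$-conjugate to a geodesic of the form \eqref{e-prod}. After permuting the speeds and conjugating by some $\exp\sum t_jH_j$, we may assume that its factors end at points $e^{s_jX_j}e^{\theta_jH_j}$. Together with $\theta_0=\eps c$, these $\theta_j$ form a splitting of $\theta$, and the energy is at least its cost. Hence the splitting is optimal and each factor is minimizing. The conjugated curve ends at $y$, so the conjugating element fixes $y$. This proves the first claim.

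A curve of an optimal splitting is a minimizer, so it has the form \eqref{e-geod}, with $P$ in the span of the $X_j,Y_j$. The second claim follows from \eqref{e-prod}.

In the third claim the $\gamma_j$ are unique, and $P$ is a linear combination of the sums in Lemma \ref{l-stab}. So the stabilizer of $y$ fixes the curve.
\end{proof}

\section{The shape of the function $\Theta_s$}\label{s-shape}

In this section we fix $s$ with $0<s_1<\pi/2$. Put $\sigma_j=\sin^2s_j$ and
$$z_0=c(s_1,\ph_0)^2=\max_{0\le\xi<\pi^2}\bigl(\xi-\sigma_1N(\xi)\bigr).$$
For $0\le\sigma\le\sigma_1$ and $0\le z\le z_0$, equation \eqref{e-root} has a smallest root $\xi(\sigma,z)$ in $[z,\pi^2)$. It is continuous in $(\sigma,z)$ and increasing in $\sigma$. For $j\ge2$, the root $\xi(\sigma_j,c^2)$ corresponds to the angle $\ph_j$ in \eqref{e-ThE}, which is therefore well defined.

For $z<z_0$ this root has $u<1$, and we set
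$$v=\frac{\partial\xi}{\partial z}=\frac1{1-u},\qquad g(\sigma,z)=v-1=\frac u{1-u}.$$
By \eqref{e-diff}, $g=d\theta/dc$ and $g$ is increasing in $\sigma$. For $\sigma=\sigma_1$ there is a second root in $(z,\pi^2)$, with $u>1$. Let $v^-$ and $v^+$ be the values of $1/(1-u)$ at the two roots for $\sigma_1$, and put
$$D(z)=2-v^--v^+.$$
On $(\ph_0,\pi]$ the momentum $c$ is decreasing, and \eqref{e-diff} gives
\begin{equation}\label{e-F}
\frac{d\Theta_s}{dc}=F(z):=\sum_{j\ge2}g(\sigma_j,z)-g(\sigma_1,z)-\bigl(D(z)-\eps\bigr).
\end{equation}
We have to study the sign of $F$ on $[0,z_0)$.

\subsection{The function $N$}
\begin{lemma}\label{l-A}
On $[0,\pi^2)$ the function $A=N''/N'$ is increasing and log-convex, and
$$\frac3{\pi^2-\xi}\le A\le\frac32L,\qquad A'\le\frac12A^2.$$
\end{lemma}
\begin{proof}
We have $N'=(\sin R-R\cos R)/\sin^3R$. Let $p_k=k^2\pi^2$, and let $q_k\in(p_k,p_{k+1})$ be the squares of the positive roots of $\tan R=R$. The product expansions of the sine and of the Bessel function $J_{3/2}$ give
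$$A=\sum_{k\ge1}\Bigl(\frac3{p_k-\xi}-\frac1{q_k-\xi}\Bigr)=\int_0^\infty e^{\xi t}\sum_{k\ge1}\bigl(3e^{-p_kt}-e^{-q_kt}\bigr)dt.$$
The integrand is positive, so $A$ is increasing and log-convex. The bound $A\le\frac32L$ is clear.

Next, $3q_k\ge p_{k+1}+2\pi^2$. For $k=1$ this holds because $\sqrt{q_1}=4.49\ldots>\sqrt2\,\pi$, and for $k\ge2$ because $3k^2\ge(k+1)^2+2$. Hence $3/(p_{k+1}-\xi)\ge1/(q_k-\xi)$, which gives the lower bound for $A$. Finally $p_k-\xi\ge k^2(\pi^2-\xi)$, so $A'\le3\zeta(4)(\pi^2-\xi)^{-2}\le A^2/2$.
\end{proof}

\subsection{The function $D$}
Both $v^-$ and $v^+$ blow up at $z_0$, but their singularities cancel. We control the sum through an integral representation with a positive kernel.

\begin{lemma}\label{l-D}
Let $0\le z<z_0$ and $\delta=\pi^2-z$. Then $1<D<2$, and
$$0<\delta D'\le1.54\,(D-1),\qquad \delta^2D''-\tfrac{19}2\delta D'+15(D-1)>0.$$
\end{lemma}
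\begin{proof}
Put $x=\xi-z$ and $\delta_k=k^2\pi^2-z\ge k^2\delta$. Equation \eqref{e-root} reads $U(x)=\sigma$, where
$$U(x)=\frac x{N(x+z)}=\frac x{N(z)}\prod_{k\ge1}\Bigl(1-\frac x{\delta_k}\Bigr)^2$$
is entire. We have $xU'/U=1-u$, with $u=\sum2x/(\delta_k-x)$. In the upper half-plane $\im u>0$, so $U'\ne0$ there.

\medskip\noindent\emph{Step 1: a curve on which $U$ is negative.}
For $x$ with argument $\psi\in(0,\pi)$, let $\omega_k=-\arg(1-x/\delta_k)$. This is the angle at $\delta_k$ in the triangle with vertices $0,\delta_k,x$. Along the ray of argument $\psi$, the sum $\sum\omega_k$ increases strictly from $0$ to $\infty$. So the ray contains exactly one point $x(\psi)$ with
$$2\sum_k\omega_k=\pi+\psi .$$
At this point $U=-t$ for some $t>0$.

Put $T=\tan(\psi/2)$, so that $\sin\psi=2T/(1+T^2)$. The point $x=\delta(1+iT)^2$ lies on the same ray. Since $\delta_k\ge k^2\delta$, at this point
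$$\sum_k\omega_k\le-\sum_k\arg\Bigl(1-\frac{(1+iT)^2}{k^2}\Bigr)=-\arg\frac{\sin\pi(1+iT)}{\pi(1+iT)}=\frac{\pi+\psi}2,$$
where the branch is fixed by letting $T\to0$. Therefore, at $x=x(\psi)$,
\begin{equation}\label{e-curve}
|x|\ge\delta(1+T^2),\qquad\frac{\pi-\psi}2\le\omega_1\le\frac{\pi+\psi}2 .
\end{equation}
The lower bound for $\omega_1$ follows from $|x|\ge\delta$.

By \eqref{e-curve}, $x(\psi)\to\delta$ as $\psi\to0$ and $x(\psi)\to\infty$ as $\psi\to\pi$. For $\re x\le0$ we have $|U|\ge|x|/N(z)$. Since $U'\ne0$, it follows that $t$ increases from $0$ to $\infty$ along the curve. We can thus write $\psi=\psi(t,z)$, and this function is smooth.

\medskip\noindent\emph{Step 2: the integral representation.}
Let $B$ be the region bounded by the curve and its conjugate that contains $(-\infty,\delta)$. We have $U\le0$ on $\partial B$, and $U\to\infty$ as $x\to\infty$ in $B$. Hence the number of roots of $U=\sigma$ in $B$ is the same for all $\sigma>0$. For small $\sigma$ there are two: one near $0$, and one just to the left of $\delta$. So for $\sigma=\sigma_1$ they are the two real roots that define $v^\pm$.

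The form $\dfrac{\sigma_1}{U-\sigma_1}\dfrac{dx}x$ has residues $v^\pm$ at these roots and $-1$ at $x=0$. We integrate it along $\partial B$. The arc at infinity gives no contribution, and the terms in $d\log|x|$ cancel by symmetry. We get
\begin{equation}\label{e-rep}
D-1=\frac1\pi\int_0^\pi\frac{\sigma_1}{\sigma_1+t}\,d\psi=\frac1\pi\int_0^\infty\frac{\sigma_1}{(\sigma_1+t)^2}\,\psi(t,z)\,dt.
\end{equation}
In particular $1<D<2$. It is now enough to prove that, for each fixed $t$,
\begin{equation}\label{e-psi}
0<\delta\psi_z\le1.54\,\psi,\qquad\delta^2\psi_{zz}-\tfrac{19}2\delta\psi_z+15\psi>0.
\end{equation}
The estimates below also bound $\delta\psi_z$ and $\delta^2\psi_{zz}$ uniformly, so we may differentiate under the integral sign.

\medskip\noindent\emph{Step 3: the derivatives of $\psi$.}
Let $\Lambda=1/L$ and $\Lambda'=d\Lambda/d\xi$ be evaluated at $\xi=x+z$, and put $W=x-\Lambda$. Differentiating $U=-t$ gives $x_z=-x/W$ and $\xi_z=-\Lambda/W$. Since $\psi=\im\log x$,
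\begin{equation}\label{e-der}
\psi_z=\im\Bigl(-\frac1W\Bigr),\qquad\psi_{zz}=\im\frac{\Lambda\Lambda'-x}{W^3}.
\end{equation}
Keeping only the first term of the series for $L$ and using \eqref{e-curve}, we find
$$\im L\ge\frac{2\im x}{|x-\delta|^2}=\frac{2\sin^2\omega_1}{|x|\sin\psi}\ge\frac1{T|x|}.$$
The same series gives $|L'|\le\im L/\im x$. With $\mu=-\im\Lambda/\im x>0$, it follows that
\begin{equation}\label{e-Lam}
|\Lambda|\le T|x|,\qquad-\im\Lambda\ge\frac{|\Lambda|^2}{T|x|},\qquad|\Lambda'|\le\mu\le\frac{1+T^2}2 .
\end{equation}
Moreover
\begin{equation}\label{e-W}
\im W=(1+\mu)|x|\sin\psi\ge2T\delta .
\end{equation}
In particular $\psi_z>0$.

\medskip\noindent\emph{Step 4: the case $T\le2/5$.}
Put $\nu=\Lambda/x$, so that $|\nu|\le T$. The number $1/(1-\nu)$ lies in the disc with center $1/(1-T^2)$ and radius $T/(1-T^2)$. Also $\sin\psi+T\le3T-T^3\le3\arctan T=\frac32\psi$. Hence
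$$\delta\psi_z\le\frac{\delta(\sin\psi+T)}{|x|(1-T^2)}\le\frac{3\psi}{2(1-T^4)}\le1.54\,\psi.$$
Next,
$$\psi_{zz}=-\im\frac{1-\nu\Lambda'}{x^2(1-\nu)^3}.$$
This fraction has argument $-2\psi+\eta$, where $|\eta|\le3\arcsin T+\arcsin(0.58\,T)\le3.7\,T$. Since $3.8\,T\le2\psi\le4T$ and $7.7\,T<\pi$, the argument lies in $(-\pi,0)$. Thus $\psi_{zz}>0$. As $9.5\cdot1.54<15$, we obtain \eqref{e-psi}.

\medskip\noindent\emph{Step 5: the case $T\ge2/5$.}
Here $\psi>0.76$. We claim that $|W|\ge\delta$. For $T\ge1/2$ this follows from \eqref{e-W}. For $2/5\le T\le1/2$, \eqref{e-Lam} gives $-2\im x\im\Lambda\ge4|\Lambda|^2/(1+T^2)\ge3|\Lambda|^2$. Therefore
$$|W|^2\ge|x|^2-2|x||\Lambda|+4|\Lambda|^2\ge\tfrac34|x|^2\ge\tfrac34(1.16)^2\delta^2>\delta^2.$$
The claim gives $\delta\psi_z\le1<1.54\,\psi$. By \eqref{e-der}, \eqref{e-Lam} and \eqref{e-W},
$$|\psi_{zz}|\le\frac{|x|(1+T\mu)}{|W|^3}\le\frac{\max\{1,T\}}{|W|^2\sin\psi}.$$
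For $T\le1$ this is at most $1.45/\delta^2$. For $T\ge1$ it is at most $1/(4\delta^2)$, by \eqref{e-W}. Since $9.5+1.45<15\cdot0.76$, we again obtain \eqref{e-psi}.
\end{proof}

\subsection{At most one interval of decrease}
The following proof is a monotone ratio argument, of the kind used in the theory of total positivity \cite{Kar}.

\begin{proposition}\label{p-shape}
Let $0\le\eps\le1$. The set $\{z\in[0,z_0):F(z)\ge0\}$ is an interval, possibly empty or a point, and $F>0$ in its interior. Consequently:
\begin{itemize}
\item if $s\notin\Omega$, then $\Theta_s$ is strictly increasing;
\item if $s\in\Omega$, there are $\ph_0\le\ph'<\ph''\le\pi$ such that $\Theta_s$ is strictly increasing on $[0,\ph']$, strictly decreasing on $[\ph',\ph'']$ and strictly increasing on $[\ph'',\pi]$. If $s_1=s_2$, then $\ph'=\ph_0$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $D_\eps=D-\eps\ge D-1>0$ and $\ell=D'/D_\eps$. By Lemma \ref{l-D}, $0<\ell\le1.54/\delta$. Let $0<\sigma\le\sigma_1$, and evaluate $A$ at $\xi(\sigma,z)$. Differentiating $v=1/(1-\sigma N'(\xi))$ gives
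$$\alpha:=\frac{g_z}g=v^2A,\qquad\beta:=\frac{\alpha_z}\alpha=2v(v-1)A+v\frac{A'}A .$$
Since $\alpha\ge A\ge3/\delta>\ell$, the function
$$w(\sigma,z):=\frac\partial{\partial z}\frac g{D_\eps}=\frac g{D_\eps}(\alpha-\ell)$$
is positive. We claim that
$$\frac{w_z}w=\alpha-\ell+\frac{\alpha\beta-\ell'}{\alpha-\ell}$$
is strictly increasing in $\sigma$.

Fix $z$, use $\xi$ as a parameter in place of $\sigma$, and denote $d/d\xi$ by a dot. From $u=(\xi-z)L$ and Lemma \ref{l-A} we get $\dot v=v^2\dot u\ge v^2L\ge\frac23v^2A$. Using also $(A'/A)'\ge0$, we obtain
$$\dot\alpha=2v\dot vA+v^2A'>0,\qquad\dot\beta\ge(4v-2)\dot vA+\dot v\frac{A'}A\ge\frac23\dot\alpha .$$
Since $\ell'=D''/D_\eps-\ell^2$, it follows that
\begin{align*}
(\alpha-\ell)^2\frac d{d\xi}\frac{w_z}w&=\dot\alpha\bigl((\alpha-\ell)^2-\beta\ell+\ell'\bigr)+\dot\beta\,\alpha(\alpha-\ell)\\
&\ge\dot\alpha\Bigl[\frac53\alpha^2-\Bigl(\frac83\alpha+\beta\Bigr)\ell+\frac{D''}{D_\eps}\Bigr].
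\end{align*}
From $A'\le A^2/2$ and $v\ge1$ we get $\frac83+\frac\beta\alpha\le\frac{14}3-\frac3{2v}\le\frac{19}6v^2$. Moreover $\frac53A-\frac{19}6\ell\ge\frac5\delta-\frac{19}6\ell>0$. So the square bracket is at least
$$\alpha v^2\Bigl(\frac53A-\frac{19}6\ell\Bigr)+\frac{D''}{D_\eps}\ \ge\ \frac{15D_\eps-\frac{19}2\delta D'+\delta^2D''}{\delta^2D_\eps},$$
which is positive by Lemma \ref{l-D}. This proves the claim.

By the claim, $w(\sigma,z)/w(\sigma_1,z)$ is strictly decreasing in $z$ for $0<\sigma<\sigma_1$. With $w(0,z)=0$, \eqref{e-F} gives
$$\Bigl(\frac F{D_\eps}\Bigr)'=w(\sigma_1,z)\Bigl[\sum_{j\ge2}\frac{w(\sigma_j,z)}{w(\sigma_1,z)}-1\Bigr].$$
The bracket is strictly decreasing or constant. If it vanishes identically, then $s_2=s_1$, $s_3=0$ and $F=-D_\eps<0$. Otherwise $F/D_\eps$ is first strictly increasing and then strictly decreasing, and one of the two parts may be absent. This proves the first assertion. If $s_1=s_2$, the bracket is nonnegative, so $F/D_\eps$ is nondecreasing.

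Finally, on $[0,\ph_0]$ the momentum $c$ and all the terms of $\Theta_s$ are nondecreasing, and $\ph-c$ is strictly increasing. Together with \eqref{e-F}, this gives the statements on $\Theta_s$.
\end{proof}

\begin{remark}\label{r-Om}
We have $s\in\Omega$ if and only if $F>0$ somewhere, so $\Omega$ is relatively open. If $s_3=0$, then $F\le-D_\eps<0$ and $s\notin\Omega$. If $s_1=s_2=s_3$, then $F\ge g(\sigma_1,z)-2$, which tends to $+\infty$ as $z\to z_0$. So in this case $s\in\Omega$.
\end{remark}

\section{Cut loci and distances}\label{s-cut}

Changing the signs of all the $\theta_j$ preserves the cost, so we may assume $0\le\theta\le\pi$. Take an optimal splitting, with representatives $\theta_1,\dots,\theta_r\in[-\pi,\pi]$. Then $\sum_{j\ge0}|\theta_j|\ge|\sum_{j\ge0}\theta_j|\ge\theta$. If $\sum|\theta_j|>\theta$, the numbers $\theta|\theta_j|/\sum|\theta_l|$ form a cheaper splitting. Hence, up to a common change of sign when $\theta=\pi$,
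\begin{equation}\label{e-pos}
\theta_j\ge0\quad\text{for all }j,\qquad\theta_0+\dots+\theta_r=\theta .
\end{equation}
The same rescaling shows that, for $s_1<\pi/2$, the distance from $o$ is strictly increasing in $|\theta|\in[0,\pi]$.

\begin{proposition}\label{p-opt}
Let $0<s_1<\pi/2$. Up to a permutation of the indices with $s_j=s_1$, the optimal splittings that satisfy \eqref{e-pos} are
$$\theta_0=\eps c,\qquad\theta_j=\ph_j-c,$$
in the notation of \eqref{e-ThE}, where $\ph$ minimizes $E_s$ on the set $\{\Theta_s=\theta\}$.
\end{proposition}
\begin{proof}
Each $\ph$ gives a splitting of $\Theta_s(\ph)$ with cost $E_s(\ph)$. So it is enough to show that an optimal splitting has this form. This is clear for $\theta=0$, and we assume $\theta>0$.

If $s_j<s_1$ and $\theta_j>\theta_1$, exchanging $\theta_1$ and $\theta_j$ lowers the cost, by \eqref{e-sub}. After a permutation we may thus assume $\theta_1\ge\theta_j$ for all $j\ge2$. Let $c$ be the common momentum given by Proposition \ref{p-red}. We have $c=c(s_1,\ph)$ and $\theta_1=\ph-c$ for some $\ph\in[0,\pi]$. If $c=0$, then $\theta>0$ forces $\ph=\theta_1=\pi$. All the other $\theta_j$ then vanish, as required.

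Let $c>0$ and $j\ge2$. If $s_j=0$ and $\theta_j>0$, then \eqref{e-f0} gives $\theta_j=\pi-c>\theta_1$, a contradiction. If $s_j>0$, write $\theta_j=\tilde\ph_j-c$ as in Section \ref{ss-su2}, so that $\tilde\ph_j\le\ph$. We must show that the corresponding value $u_j$ of $u$ is at most $1$.

At fixed $c$, the relation $c\cot\ph=R\cot R$ shows that $R$ increases with $\ph$, and so does $u=(\xi-z)L(\xi)$. Hence $u_j\le u_1$. If $u_j>1$, then $f(s_1,\cdot)$ and $f(s_j,\cdot)$ are both strictly concave near $\theta_1,\theta_j\in(0,\pi)$. Moving a small amount of phase from one to the other, in a suitable direction, lowers the cost. This is a contradiction.
\end{proof}

It remains to select the optimal values of $\ph$.

\begin{proposition}\label{p-max}
Let $0\le\eps\le1$ and $s\in\Omega$. Then $\theta_*=\theta_*(s)$ is well defined, and $\theta_*<\Theta_s(\ph')$. Moreover:
\begin{itemize}
\item for $0\le\theta<\theta_*$, the only optimal $\ph$ is the smallest solution of $\Theta_s=\theta$, and it lies in $[0,\ph')$;
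\item for $\theta_*<\theta\le\pi$, the only optimal $\ph$ is the largest solution, and it lies in $(\ph'',\pi]$;
\item for $\theta=\theta_*<\pi$, exactly these two solutions are optimal, and their momenta are different;
\item for $\theta=\theta_*=\pi$, the smallest solution is optimal, and it lies in $(0,\ph')$.
\end{itemize}
\end{proposition}
\begin{proof}
We first show that if $\ph<\tilde\ph$ and $\Theta_s(\ph)=\Theta_s(\tilde\ph)$, then $c(\ph)>c(\tilde\ph)$. Necessarily $\tilde\ph>\ph_0$, and the claim is clear if $\ph\ge\ph_0$. If $\ph<\ph_0$, take $\hat\ph<\ph_0$ with $c(\hat\ph)=c(\tilde\ph)$. By \eqref{e-ThE}, $\Theta_s(\hat\ph)<\Theta_s(\tilde\ph)=\Theta_s(\ph)$. Hence $\hat\ph<\ph$ and $c(\hat\ph)<c(\ph)$.

Put $\theta'=\Theta_s(\ph')$ and $\theta''=\Theta_s(\ph'')$. On the three intervals of Proposition \ref{p-shape}, regard $E_s$ as a function of $\theta$. This gives $E_1$ on $[0,\theta']$, $E_2$ on $[\theta'',\theta']$ and $E_3$ on $[\theta'',\pi]$. By \eqref{e-diff}, $dE_s=2c\,d\Theta_s$. So the differences $E_1-E_2$, $E_2-E_3$ and $E_1-E_3$ are strictly increasing where they are defined.

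Since $E_1(\theta')=E_2(\theta')$, we have $E_1<E_2$ on $[\theta'',\theta')$. Thus no $\ph\in(\ph',\ph'']$ is optimal, and $E_1(\theta'')<E_2(\theta'')=E_3(\theta'')$. If $\theta'\le\pi$, we also have $E_1(\theta')=E_2(\theta')>E_3(\theta')$.

There are therefore two possibilities. Either $E_1-E_3$ changes sign at a unique point $\theta_*\in(\theta'',\min\{\theta',\pi\})$, or $\theta'>\pi$ and $E_1<E_3$ on $[\theta'',\pi)$. In the second case $\theta_*=\pi$ and $E_1(\pi)\le E_3(\pi)$. All the claims follow.
\end{proof}

\begin{remark}
Suppose $\theta_*<\pi$, and let $\ph^-<\ph^+$ be the two optimal values. Integrating $dE_s=2c\,d\Theta_s$ by parts, the equation for $\theta_*$ becomes
$$\int_{\ph^-}^{\ph^+}\bigl(\Theta_s(\ph)-\theta_*\bigr)\,dc(\ph)=0.$$
This is Maxwell's equal-area rule for the plane curve $(c,\Theta_s)$, as in a first order phase transition.
\end{remark}

\subsection{The cut locus for $Q$}
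\begin{proof}[Proof of Theorem \ref{t-main}]
We count the minimizers to $y=y(s,\theta)$, $0\le\theta\le\pi$. In the first three cases we use Proposition \ref{p-red}.

\medskip\noindent\emph{Case $\pi/2>s_1>s_2$.} Each optimal splitting gives exactly one minimizer, by Propositions \ref{p-opt} and \ref{p-red}. For $\theta<\pi$ the optimal splittings correspond to the optimal values of $\ph$. For $\theta=\pi$ we must add their opposites. The value $\ph=\pi$ gives $\theta_1=\pi$ and all the other $\theta_j=0$, and this splitting is its own opposite. A value $\ph\in(0,\pi)$ gives $\theta_1\in(0,\pi)$, so its splitting differs from the opposite one. By Propositions \ref{p-shape} and \ref{p-max}, $y$ is a cut point if and only if $s\in\Omega$ and $\theta=\theta_*(s)$.

\medskip\noindent\emph{Case $\pi/2>s_1=s_2>0$.} If $\ph\le\ph_0$, the splitting satisfies the third claim of Proposition \ref{p-red}. If $\ph>\ph_0$, then $\theta_1\ne\theta_2$, and exchanging them gives a second splitting with the same cost. So for $s\notin\Omega$ the cut points are those with $\theta>\Theta_s(\ph_0)$. For $s\in\Omega$ we have $\ph'=\ph_0$, and by Proposition \ref{p-max} the cut points are those with $\theta\ge\theta_*(s)$.

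\medskip\noindent\emph{Case $s=0$.} By \eqref{e-pos} and the strict concavity of $f(0,\cdot)$, at most one of $\theta_1,\dots,\theta_r$ is nonzero. Call its value $b$. If $b>0$, there are infinitely many minimizers. For $\eps=0$ we have $b=\theta$. For $\eps>0$, $b$ minimizes on $[0,\theta]$ the convex function
\begin{equation}\label{e-b}
(\theta-b)^2/\eps+b(2\pi-b).
\end{equation}
For $\eps<1$ this function is strictly convex, and its minimum point is positive if and only if $\theta>\eps\pi$. For $\eps=1$ it equals $\theta^2+2b(\pi-\theta)$, so the only cut point is $\theta=\pi$.

\medskip\noindent\emph{Case $s_1=\pi/2$.} We may take $y=e^So$. The projection $Q\to M$ does not increase length, and $e^{tS}o$ is the horizontal lift of a minimizer of $M$. Hence $d(o,y)^2=\sum s_j^2$, and every minimizer is such a lift. By (H1) and (H4), it has the form $e^{t\Ad(k)S}o$, where $k$ fixes $e^SK$.

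If $s_2=\pi/2$, then $e^{t(H_1-H_2)}$ fixes $y$ by \eqref{e-anti} and moves $S$, so $y$ is a cut point. If $s_2<\pi/2$, Lemma \ref{l-stab} gives $\Ad(k)S=\Ad(e^{bH_1})S$ for some $b$. By \eqref{e-anti} the endpoint is $y\cdot e^{-2ib}$. It equals $y$ only if $b\in\pi\Z$, and then $\Ad(k)S=S$. So the minimizer is unique.

\medskip
This proves the formula for $\Cut_o$. For $r\le2$ the set $\Omega$ is empty, by Remark \ref{r-Om}.

Let $r\ge3$. Fix $s_1=s_2\in(0,\pi/2)$, put $s_j=0$ for $j\ge4$, and let $s_3$ vary in $[0,s_1]$. By Remark \ref{r-Om} there is a largest value of $s_3$ with $s\notin\Omega$, and it is less than $s_1$. For this value $\Theta_s(\ph_0)<\pi$. For a slightly larger $s_3$ we have $s\in\Omega$ and still $\Theta_s(\ph')=\Theta_s(\ph_0)<\pi$. By Proposition \ref{p-shape}, $F(0)<0$ and $\Theta_s<\pi$ on $[0,\pi)$. Taken together, these two conditions are stable under small changes of $s$. So there is a nonempty open set of points $s\in\Omega$ with $s_1>\dots>s_r>0$ and $\theta_*(s)<\pi$.

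On this set, $\Theta_s(\ph)$ and $E_s(\ph)$ are analytic in $(s,\ph)$, because the roots $\xi(\sigma_j,z)$, $j\ge2$, are simple for $z\le z_0$. At the two optimal values we have $\partial_\ph\Theta_s>0$. Indeed, this follows from \eqref{e-diff} on $[0,\ph_0]$, and from $F<0$ on $(\ph_0,\pi]\setminus[\ph',\ph'']$. Moreover $\partial_\theta(E_1-E_3)>0$. By the implicit function theorem $\theta_*$ is analytic there. The map $(s,\theta)$ is an analytic submersion where $\pi/2>s_1>\dots>s_r>0$, so we obtain an analytic hypersurface of $Q$. Each of its points is reached by exactly two minimizers, with different positive momenta, and Remark \ref{r-c} applies.

Finally, let $\eps=0$ and $s_1=s_2=s_3\to0$. Then $s\in\Omega$ and $z_0\to\pi^2$, so
$$\theta_*(s)<\Theta_s(\ph_0)\le r(\pi-\sqrt{z_0})\to0.$$
Thus $y(s,\theta_*(s))\to o$. By Proposition \ref{p-max}, these points are reached by minimizers with different positive momenta.
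\end{proof}

\subsubsection{The distance on $Q$}
\begin{proof}[Proof of Theorem \ref{t-dist}]
The first formula follows from Propositions \ref{p-red}--\ref{p-max}. The second was proved above. The third follows from \eqref{e-f0} for $\eps=0$, and from minimizing \eqref{e-b} for $\eps>0$.

For the diameter, recall that the distance increases with $|\theta|$. Using the splitting of $\pi$ with $\theta_1=\pi$, we get
$$d(o,y)^2\le(\pi-s_1)^2+(r-1)s_1^2\le\max\{\pi^2,r\pi^2/4\},$$
by convexity in $s_1\in[0,\pi/2]$. The two values are attained at $s=0$, $\theta=\pi$ and at $s=(\pi/2,\dots,\pi/2)$.
\end{proof}

\subsection{The cut locus for $SO(3)$, lens spaces and their analogues}
Let $\Gamma$ be a cyclic group of order $p\ge2$ that acts freely and isometrically on $Q$, with $\Gamma o=\{o\cdot e^{2\pi im/p}:m\in\Z\}$. One example is the subgroup of order $p$ of the circle. For $Q=SU(2)$ the quotients include $SO(3)$ and all the lens spaces $L(p,q)$.

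\begin{theorem}\label{t-lens}
For $0\le\eps\le1$, the cut locus of $Q/\Gamma$ from $[o]$ is the image of
$$\{|\theta|=\pi/p\}\ \cup\ \{s_1=\pi/2\}\ \cup\ \bigl(\Cut_o\cap\{|\theta|<\pi/p\}\bigr).$$
\end{theorem}
\begin{proof}
The minimizers from $[o]$ to $[y]$ correspond bijectively to the shortest curves from the set $\Gamma o$ to $y$. Choose the representative $y$ so that $o$ is a nearest point of $\Gamma o$. The distance from $o\cdot e^{2\pi im/p}$ to $y$ equals the distance from $o$ to $y(s,\theta-2\pi m/p)$.

If $s_1=\pi/2$, all these distances are equal, so $[y]$ is a cut point. If $s_1<\pi/2$, strict monotonicity in the phase gives $|\theta|\le\pi/p$. When $|\theta|=\pi/p$ there is a second nearest point, so $[y]$ is a cut point. When $|\theta|<\pi/p$ there is none, and $[y]$ is a cut point if and only if $y\in\Cut_o$.
\end{proof}

For $Q=SU(2)$ and $\eps=0$, the first two sets give the stratum $K^{sym}$ of \cite{BR}, and the third gives the rest of $K^{loc}$. For $r\ge3$ and $\eps=0$, the set $\Cut^{eq}$ accumulates at $o$, so it appears in every such quotient.

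\subsection{The cut locus for $SL(2)$ and noncompact bases}
Let $M=G/K$ now be an irreducible Hermitian symmetric space of noncompact type, with $G$ simply connected, and let $\eps=0$. Facts (H1)--(H4) hold with $su(1,1)$ in place of $su(2)$, with $\chi$ real-valued, and with no upper bound on $s_1$. Lemma \ref{l-stab} and Proposition \ref{p-red} hold with the same proofs, using hyperbolic functions and real phases.

In one factor, let $\xi=R^2=c^2-a^2$ and $\cos R+i\frac cR\sin R=e^{i\ph}\cosh\tau$, so that $\theta=\ph-c$. A nonconstant minimizer has $\xi\le\pi^2$, because a circle of geodesics meets at $\xi=\pi^2$. For $\tau>0$, equation \eqref{e-root} becomes
$$\xi+\sinh^2\tau\,N(\xi)=c^2,$$
and it has exactly one root $\xi<\pi^2$ for each $c\in\R$. Let $\vartheta(\tau)$ be the value of $|\theta|$ at $c=\pi$, and put $\vartheta(0)=0$.

\begin{proposition}\label{p-nc}
The cut locus of $G/K_s$ from $o$ is $\{s_r=0,\ |\theta|>\sum_j\vartheta(s_j)\}$. If the phase is taken modulo $2b$, the cut locus is the image of $\{|\theta|=b\}$ together with the part of this set where $|\theta|<b$.
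\end{proposition}
\begin{proof}
Let $\tau>0$. As before $d\xi=2c\,d\ph$, so $d\ph/dc=1/(1+\sinh^2\tau\,N'(\xi))\in(0,1)$. Since $|\ph|<\pi$, the map $c\mapsto\theta$ is a decreasing bijection of $\R$. From $f=c^2-\xi$ we get $\partial f/\partial\theta=-2c$. Hence $f(\tau,\cdot)$ is strictly convex. So is $f(0,\theta)=\theta^2+2\pi|\theta|$.

The optimal splitting is therefore unique. By Proposition \ref{p-red}, there are several minimizers if and only if a factor with $s_j=0$ receives a nonzero phase. This happens if and only if $s_r=0$ and the Lagrange multiplier $-2c$ exceeds $2\pi$ in modulus, that is, $|\theta|>\sum\vartheta(s_j)$. The quotient is treated as in Theorem \ref{t-lens}.
\end{proof}

The group $SL(2)$ is the case in which $M$ is the hyperbolic plane and $b=\pi$. We find a plane and a circle without one point, as in \cite{BR}.

\end{document}
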